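\documentclass[nofootinbib,aps,11pt,prd]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rI}{\mathrm{I}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\td}{\,\mathrm{d}}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{The Unruh State for Scalar Fields of Arbitrary Mass on the Kerr-de Sitter Spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rigorous constructions of the Unruh state on Kerr-de Sitter rest on mode stability, which has been established only for light fields or for a rotation that is small in terms of the mass of the field. We consider a field of arbitrary mass $\mu>0$ on a subextremal black hole of unit mass, with rotation parameter $a$ and cosmological constant $3\lambda$. We prove that the Unruh state exists and is Hadamard up to the inner horizon under explicit conditions, which hold in particular if $\min(a,\mu)\leq\lambda^{1/6}$. They cover all masses $\mu$ for a region of black holes that reaches extremality. We also prove that mode stability is sufficient throughout the subextremal range, and that without it the field has no stationary state at all. For small $\lambda$, the rotation up to which the Unruh state exists for every mass is of the exact order $\lambda^{1/6}|\log\lambda|^{1/3}$.
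\end{abstract}

\maketitle

\section{Introduction}

Quantum fields are expected to drive the evaporation of rotating black holes and to affect the fate of their inner horizons \cite{HWZ,HintzKlein}. A computation of such effects starts from a state. The state has to be Hadamard, so that the stress-energy tensor can be renormalized, and it should model what is left long after a gravitational collapse. The standard candidate is the Unruh state \cite{Unruh}.

Its existence and Hadamard property were proven for scalar fields on spherically symmetric black holes in \cite{DMP,BrumJoras,HWZ}, and for massless fermions and Teukolsky fields on Kerr in \cite{GHW,HK1,HK2}. For the massive scalar field on Kerr-de Sitter, they were proven by Klein \cite{Klein} when the rotation $a$ and the cosmological constant $\Lambda=3\lambda$ are small. In \cite{Klein2}, the geometric restriction on $a$ was removed, while the restriction on $\lambda$ was kept and mode stability was assumed.

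Mode stability is the main obstacle. Dyatlov \cite{Dyatlov} proved it for small $a$, and Hintz \cite{Hintz21} for small $\lambda$. In both cases the required smallness is not explicit and depends on $\mu^2/\lambda$, where $\mu$ is the mass of the field. Recently, Hintz \cite{Hintz26} covered the whole subextremal range for $\mu^2\leq\sqrt2\,\Lambda$, that is, for Compton wavelengths of cosmological size. He also pointed out that some restriction is likely to be needed, since massive fields on Kerr have superradiant instabilities \cite{Detweiler,SR}. On the other hand, numerical work on a related model suggests that a positive $\Lambda$ counteracts these instabilities \cite{ZZW}.

In this paper, we treat arbitrary masses. We show that the Unruh state exists and is Hadamard as soon as one of three explicit inequalities holds (Theorem~\ref{thm:explicit}). Two of them do not involve $\mu$. For example, every mass is allowed if $a\leq\lambda^{1/6}$, or if $a\leq3/4$ and $\lambda\geq10^{-3}$. The third allows every subextremal black hole if $\mu\leq\lambda^{1/6}$. This contains the range of \cite{Hintz26}, because subextremality forces $\lambda<0.06$. We further show that mode stability is equivalent to the existence of the Hadamard Unruh state, and also to the existence of any stationary state (Theorem~\ref{thm:equiv}). Finally, for small $\lambda$ we determine up to a constant factor the rotation at which the construction starts to fail for some mass (Theorem~\ref{thm:threshold}).

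From \cite{Hintz26} we take the strategy of excluding a real superradiant mode by showing that the two horizons force opposite signs on the derivative of its squared amplitude. We obtain these signs from a different current. It is built from the WKB adiabatic invariant, in the spirit of the Sonin-P\'olya theorem, and its monotonicity is a convexity property of the radial potential that can be checked by hand for all masses. Our proof of the Hadamard property follows the plan of \cite{Klein,Klein2}.

Sections \ref{sec:geo} and \ref{sec:field} introduce the spacetime and the field and state the theorems. Mode stability is proven in section \ref{sec:modes}, and the state is treated in section \ref{sec:Unruh}. Section \ref{sec:nogo} contains the converse, section \ref{sec:small} deals with small $\lambda$, and section \ref{sec:sum} is a summary. We set $\hbar=c=G=1$ and take the mass of the black hole as the unit of length.

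\section{Geometric setup}\label{sec:geo}

Let $\lambda>0$ and $a>0$ be subextremal, meaning that
\begin{align}
\Delta=(1-\lambda r^2)(r^2+a^2)-2r
\end{align}
has three positive roots $r_-<r_+<r_c$. With $\rho^2=r^2+a^2\cos^2\theta$, $\Delta_\theta=1+\lambda a^2\cos^2\theta$ and $\chi=1+\lambda a^2$, the metric is
\begin{align*}
g=-\frac{\Delta}{\chi^2\rho^2}(\td t-a\sin^2\theta\td\varphi)^2+\frac{\rho^2}{\Delta}\td r^2+\frac{\rho^2}{\Delta_\theta}\td\theta^2+\frac{\Delta_\theta\sin^2\theta}{\chi^2\rho^2}\big((r^2+a^2)\td\varphi-a\td t\big)^2 .
\end{align*}
We use the spacetimes $M\subset\tilde M$ of \cite{Klein}. The manifold $M$ consists of the block $\rI=\{r_+<r<r_c\}$, its two future horizons, and the blocks $\{r_-<r<r_+\}$ and $\{r>r_c\}$ behind them. The manifold $\tilde M$ is the union of the Kruskal domains around $r_+$ and $r_c$. Both are globally hyperbolic \cite[Prop.~II.3]{Klein}.\footnote{Small parameters enter that proof only to show that $t$ is unbounded along trapped null geodesics. This holds in general, since $\td t$ is timelike on $\rI$ and $g$ is stationary.}

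For $X\in\{+,c\}$, let $\kappa_X$ be the surface gravity, $\Omega_X=a/(r_X^2+a^2)$, $\varphi_X=\varphi-\Omega_Xt$ and $\partial_{t_X}=\partial_t+\Omega_X\partial_\varphi$. The boundary of $M$ in $\tilde M$ consists of two null hypersurfaces $\mH_X=\bR_{L_X}\times\bS^2_{\theta,\varphi_X}$. Here $L_X$ is the Kruskal coordinate given on $\rI$ by $L_X=-e^{-\kappa_Xl_X}$, where $l_+=t-r_*$, $l_c=t+r_*$ and $\td r_*=\chi(r^2+a^2)\Delta^{-1}\td r$. The past horizons of $\rI$ are $\mH_X^-=\mH_X\cap\{L_X<0\}$.

We also need the usual coordinates $(t_*,r,\theta,\varphi_*)$ that are regular at both future horizons \cite{PV1}. The differences $t_*-t$ and $\varphi_*-\varphi$ depend only on $r$, and the level sets of $t_*$ are spacelike for $r$ near $[r_+,r_c]$. The reflection $(t,\varphi)\to(-t,-\varphi)$ yields coordinates $t^*=2t-t_*$ and $\varphi^*=2\varphi-\varphi_*$ that are regular near $D=\rI\cup\mH_+^-\cup\mH_c^-$. On $\mH^-_X$, the difference $t^*-l_X$ is constant.

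Our estimates are expressed through
\begin{align}
s=r_++r_-\,,\qquad Y(r)=(r+r_+)(r+r_-)\,,\qquad Y_c=Y(r_c)\,,\qquad Z=\frac{Y_c}{Y}-1\,.
\end{align}

\begin{lem}\label{lem:par}
We have $\Delta=\lambda(r-r_+)(r-r_-)(Y_c-Y)$ and
\begin{align*}
\lambda sY_c=2\,,\qquad 2<s\leq\tfrac{10}3\,,\qquad a^2<r_+r_-\,,\qquad\lambda a^2<1\,,\qquad\lambda<\tfrac14\,.
\end{align*}
If $a<1$, then $s/r_+^2<2(1+\sqrt{1-a^2})^{-2}$.
\end{lem}

\begin{proof}
The four roots of $\Delta$ sum to zero, which gives the factorization. Comparing coefficients,
\begin{align}\label{eq:coeff}
\lambda sY_c=2\,,\qquad a^2=\lambda r_+r_-(Y_c-r_+r_-)\,,\qquad 1=\lambda(Y_c+r_+^2+r_-^2+a^2)\,.
\end{align}
Hence $\lambda a^2<1$, $s>2$ and $a^2<2r_+r_-/s$. From $Y_c>2r_+s>s^2$ we get $\lambda<1/4$. If $s\geq3$, then $r_+^2+r_-^2+a^2\leq r_+^2+r_-^2+\frac23r_+r_-\leq\frac43r_+s\leq\frac23Y_c$, and \eqref{eq:coeff} gives $s\leq10/3$. For $a<1$, we have $\Delta<r^2-2r+a^2\leq0$ between the points $1\pm\sqrt{1-a^2}$. Since $r_+>1$, these points lie in $(r_-,r_+)$, which gives the last claim.
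\end{proof}

\begin{lem}\label{lem:G}
Let $r_0\in[r_+,r_c]$ and $G=\Delta/(r^2-r_0^2)^2$.
\begin{enumerate}
\item On $(r_+,r_0)$, $G$ is convex and $G'>0$.
\item On $(r_0,r_c)$, $G=\lambda\Psi Z$ with a convex, non-increasing function $\Psi\geq1$. Moreover $G'<0$, and $rG$ is non-increasing. If $r_0>r_+$, then $\Psi'<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Inserting $Y_c-Y=(Y_c-Y(r_0))+(r_0^2-r^2)+s(r_0-r)$, we find
\begin{align*}
\frac G\lambda=(r-r_+)(r-r_-)\left[\frac{Y_c-Y(r_0)}{(r_0^2-r^2)^2}+\frac1{r_0^2-r^2}\right]+\frac{(r-r_+)(r-r_-)}{r+r_0}\,\frac{s}{r_0^2-r^2}\,.
\end{align*}
On $(r_+,r_0)$, each of the four factors is positive, convex and has a positive derivative. For the convexity of the third one, write it as $r-r_0-s+Y(r_0)/(r+r_0)$. These properties pass to sums and products.

The second part holds with
\begin{align*}
\Psi=\left(1+\frac{r_0^2-r_+^2}{r^2-r_0^2}\right)\left(1+\frac{r_0^2-r_-^2}{r^2-r_0^2}\right),
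\end{align*}
because $rZ=(Y_c-Y)\,r/Y$ and both $Y_c-Y$ and $r/Y$ decrease for $r>r_+$.
\end{proof}

As in \cite{Klein}, a covector is future-directed if it is positive on future-directed timelike vectors. The next lemma replaces \cite[Lemma~II.2]{Klein}. It expresses the known fact that trapped light rays are not superradiant, compare \cite{PV2,HK1,Klein2}, in a form valid for all subextremal parameters.

\begin{lem}\label{lem:geod}
Let $\gamma$ be an inextendible null geodesic of $\tilde M$ that meets $M$, with future-directed cotangent vector $k$. Then one of the following holds.
\begin{enumerate}
\item $\gamma$ crosses $\mH_+\cup\mH_c$ once and transversally, and $t^*$ is bounded below on $\gamma\cap D$.
\item $\gamma$ meets $\rI$, and $k(\partial_{t_+})>0$ and $k(\partial_{t_c})>0$.
\end{enumerate}
\end{lem}

\begin{proof}
The radial motion obeys $\rho^4\dot r^2=\chi^2\mathbb P(r)^2-Q\Delta$, where $\mathbb P(r)=(r^2+a^2)k_t+ak_\varphi$ and $Q\geq0$ is the Carter constant. By the classification in \cite[App.~B]{Klein}, the first case occurs unless $r$ tends in the past to a double root $r_t\in(r_+,r_c)$ of the right hand side. Then $Q>0$. Indeed, $Q=0$ forces $k_\varphi=-ak_t\sin^2\theta$ along $\gamma$, and $\mathbb P$ would have no positive root. Since $k$ is future-directed, $\mathbb P(r_t)>0$.

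If $\mathbb P$ vanished at some $r_0\in[r_+,r_c]$, then $\mathbb P=k_t(r^2-r_0^2)$ and $r_t$ would be a critical point of $G$, contrary to Lemma~\ref{lem:G}. Hence $k(\partial_{t_X})=\mathbb P(r_X)/(r_X^2+a^2)>0$.
\end{proof}

\section{The scalar field}\label{sec:field}

Let $\mK=\nabla^b\nabla_b-\mu^2$ with $\mu>0$, and let $E=E^+-E^-$ be the difference of its retarded and advanced Green operators on $\tilde M$. The algebra $\mA$ is the unital $*$-algebra generated by symbols $\Phi(f)$, linear in $f\in C_0^\infty(M)$, with
\begin{align*}
\Phi(\mK f)=0\,,\qquad\Phi(f)^*=\Phi(\bar f)\,,\qquad[\Phi(f),\Phi(h)]=iE(f,h)=i\int f\,Eh\td vol_g\,.
\end{align*}
A state is \emph{stationary} if it is invariant under the flow of $\partial_t$. A quasi-free state with two-point function $w$ is \emph{Hadamard} if $\WF'(w)$ is the set of pairs of future-directed null covectors on a common bicharacteristic \cite{Radzikowski}. As in \cite{Klein}, Fourier transforms are taken with the kernel $e^{ik\cdot x}$.

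The Unruh two-point function \cite[Def.~IV.1]{Klein} is
\begin{align}\label{eq:w}
w(f,h)=-\sum_{X}\lim_{\epsilon\to0^+}\frac{r_X^2+a^2}{\chi\pi}\int\frac{Ef|_{\mH_X}(L,\Omega)\,Eh|_{\mH_X}(L',\Omega)}{(L-L'-i\epsilon)^2}\td L\td L'\td^2\Omega\,.
\end{align}
Whether this formula makes sense depends on the decay of classical solutions.

\subsection{Modes}

Let $\Sigma=[r_+-\epsilon,r_c+\epsilon]\times\bS^2$ with $\epsilon>0$ small. A \emph{mode} of frequency $\sigma\in\mathbb C$ is a non-zero solution $e^{-i\sigma t_*}u(r,\theta,\varphi_*)$ of the Klein-Gordon equation with $u\in C^\infty(\Sigma)$. \emph{Mode stability} means that there is no mode with $\Im\sigma\geq0$. We use the following results, which hold for all subextremal parameters.

\begin{itemize}
\item[(F1)] For $\sigma$ near the closed upper half plane, $e^{i\sigma t_*}\mK e^{-i\sigma t_*}$ is a family of Fredholm operators of index zero between fixed Hilbert spaces of functions on $\Sigma$. It is holomorphic in $(\sigma,\mu^2)$ and invertible for large $\Im\sigma$, and its kernel consists of the modes \cite{Vasy,PV1}. A mode cannot vanish identically on $\rI$ \cite{PV3}.
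\item[(F2)] For small $\alpha>0$, there are finitely many mode frequencies $\sigma_j$ with $\Im\sigma_j\geq-\alpha$. The forward solution on $\bR\times\Sigma$ with a smooth, compactly supported source is a finite sum $\sum_{j,n}t_*^ne^{-i\sigma_jt_*}u_{jn}$ with smooth $u_{jn}$, plus a remainder in $e^{-\alpha t_*}H^N$ for every $N$ \cite{PV1,PV2}.
\item[(F3)] Mode stability holds for $0<\mu^2\leq3\sqrt2\,\lambda$ \cite[Thm.~1.2]{Hintz26}.
\end{itemize}
We need (F3) only for arbitrarily small $\mu$, as the starting point of a continuity argument.

\subsection{The results}

\begin{thm}\label{thm:equiv}
For all subextremal $(a,\lambda)$ and all $\mu>0$, the following are equivalent.
\begin{itemize}
\item[(i)] Mode stability holds.
\item[(ii)] Formula \eqref{eq:w} defines a stationary quasi-free Hadamard state on $\mA$, the Unruh state.
\item[(iii)] There is a stationary state on $\mA$.
\end{itemize}
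\end{thm}

\begin{thm}\label{thm:explicit}
The statements (i)--(iii) are true if one of the following inequalities holds:
\begin{align*}
\mathrm{(A)}\ \ r_c\leq\tfrac54r_+\,,\qquad\mathrm{(B)}\ \ a\,(r_++r_-)\leq\sqrt3\,r_+^2\lambda^{1/6}\,,\qquad\mathrm{(C)}\ \ \mu^2(r_++r_-)\leq\tfrac{10}3\lambda^{1/3}\,.
\end{align*}
In particular, they are true if $\min(a,\mu)\leq\lambda^{1/6}$.
\end{thm}

The last sentence follows from Lemma~\ref{lem:par}. Indeed, $\mu\leq\lambda^{1/6}$ implies (C). For $a<1$, (B) is implied by $2a\leq\sqrt3\,\lambda^{1/6}(1+\sqrt{1-a^2})^2$. This holds if $a\leq\lambda^{1/6}$, since then $a<4/5$. It also holds if $a\leq3/4$ and $\lambda\geq10^{-3}$. Condition (A) allows $r_-$ to be arbitrarily close to $r_+$.

\begin{thm}\label{thm:threshold}
Let $a_\lambda=\lambda^{1/6}|\log\lambda|^{1/3}$. There are constants $c_1,c_2,\lambda_1>0$ such that the following holds for subextremal $(a,\lambda)$ with $\lambda<\lambda_1$.
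\begin{enumerate}
\item If $a\leq c_1a_\lambda$, the Unruh state exists and is Hadamard for every $\mu>0$.
\item If $a\geq c_2a_\lambda$, there is a mass $0<\mu\leq c_2a_\lambda$ for which $\mA$ has no stationary state.
\end{enumerate}
\end{thm}

Thus the exponent $1/6$ in Theorem~\ref{thm:explicit} cannot be lowered.

\section{Mode stability}\label{sec:modes}

In this section, we show that each of (A), (B) and (C) implies mode stability. By axisymmetry, it is enough to consider modes of the form $e^{-i\sigma t+im\varphi}u(r,\theta)$ on $\rI$, with $m\in\mathbb Z$.

\subsection{Reduction to real superradiant frequencies}

We begin with a standard continuity argument, here applied to the mass.

\begin{lem}\label{lem:cont}
Fix $(a,\lambda)$. If there is no mode of real frequency for any mass in $(0,\mu]$, then mode stability holds for the mass $\mu$.
\end{lem}

\begin{proof}
For a mode with $\Im\sigma>0$, the functions $u$ and $\Delta\partial_ru$ vanish like a positive power of $\Delta$ at both horizons. We may therefore multiply the equation by $\bar u$ and integrate by parts. With the bounded function $\varpi=-g_{t\varphi}/g_{\varphi\varphi}$, this shows that
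\begin{align*}
\int\rho^2|g^{tt}|(\sigma-m\varpi)^2|u|^2\sin\theta\td r\td\theta
\end{align*}
is real and positive. Denote by $\langle\cdot\rangle$ the average with weight $\rho^2|g^{tt}||u|^2\sin\theta$. The imaginary part gives $\Re\sigma=m\langle\varpi\rangle$, and the real part then gives $|\sigma|^2\leq m^2\langle\varpi^2\rangle$. So for fixed $m$, the frequencies of growing modes are bounded independently of the mass.

Consider the set of masses in $(0,\mu]$ that have a growing mode with the given $m$. It is open by (F1) and Rouch\'e's theorem for Fredholm families. It is closed, because the frequencies are bounded, a limit of non-invertible operators is not invertible, and the limiting frequency cannot be real. By (F3) it is not all of $(0,\mu]$, so it is empty.
\end{proof}

For real $\sigma$, we can project onto an eigenfunction $\Theta(\theta)$ of the self-adjoint angular operator and assume $u=R(r)\Theta(\theta)$. If $\Theta$ is real and normalized, its eigenvalue is
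\begin{align}\label{eq:A}
A=\int_0^\pi\left[\Delta_\theta\Theta'^2+\left(\frac{\chi^2(m-a\sigma\sin^2\theta)^2}{\Delta_\theta\sin^2\theta}+\mu^2a^2\cos^2\theta\right)\Theta^2\right]\sin\theta\td\theta\geq0\,.
\end{align}
The radial equation reads
\begin{align}\label{eq:rad}
\Delta(\Delta R')'+PR=0\,,\qquad P=K^2-\Delta B\,,
\end{align}
with $K=\chi((r^2+a^2)\sigma-am)$ and $B=A+\mu^2r^2$. Smoothness at the future horizon $r_X$ means that $R$ is \emph{outgoing} there: it equals $|r-r_X|^{-iK(r_X)/|\Delta'(r_X)|}$ times a smooth function. In particular,
\begin{align}\label{eq:out}
\Delta R'=-iKR+O(\Delta)\ \text{ at }r_+\,,\qquad\Delta R'=iKR+O(\Delta)\ \text{ at }r_c\,.
\end{align}
By Frobenius theory, a non-zero outgoing solution has $|R|(r_X)\neq0$.

The flux $W=\Im(\bar R\Delta R')$ is constant, so a mode satisfies
\begin{align*}
W=-K(r_+)|R|^2(r_+)=K(r_c)|R|^2(r_c)\,.
\end{align*}
If $W=0$, then $K\equiv0$ and $\int(\Delta|R'|^2+B|R|^2)\td r=0$, which is impossible. After a complex conjugation, we may assume $W>0$. Then $\sigma>0$, $m\geq1$ and
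\begin{align}\label{eq:super}
K=q(r^2-r_0^2)\,,\qquad q=\chi\sigma\,,\qquad\sigma=\frac{am}{r_0^2+a^2}\,,\qquad r_+<r_0<r_c\,.
\end{align}
For the rest of this section we assume \eqref{eq:super}.

\begin{lem}\label{lem:A}
We have $A\geq q^2r_0^4/a^2$ and $A\geq1$.
\end{lem}

\begin{proof}
Write $a\sigma=mb$, where $b=a^2/(r_0^2+a^2)<1/2$ by Lemma~\ref{lem:par}. Since $\Delta_\theta\sin^2\theta\leq1$, \eqref{eq:A} gives $A\geq\chi^2m^2(1-b)^2=q^2r_0^4/a^2$. Moreover $(1-b\sin^2\theta)^2\geq\cos^2\theta$, so the square bracket in \eqref{eq:A} is at least $\chi m\cot\theta\,(\Theta^2)'$. As $\Theta$ vanishes at the poles, an integration by parts yields $A\geq\chi m$.
\end{proof}

\subsection{A monotone current}

Let $R$ solve \eqref{eq:rad} with $W>0$, and set $S=\Re(\bar R\Delta R')=\frac12\Delta(|R|^2)'$. Where $P>0$, we define
\begin{align}
H=\frac{|\Delta R'|^2+P|R|^2}{2\sqrt P}\,,\qquad\beta=\frac\Delta2\big(P^{-1/2}\big)'\,,\qquad J=S-\frac{H-W}{\beta}\,,
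\end{align}
the last one provided that $\beta\neq0$.

\begin{lem}\label{lem:J}
\begin{enumerate}
\item We have $H\geq\sqrt{S^2+W^2}$ and $J'=(H-W)\beta'/\beta^2$.
\item If $R$ is outgoing at $r_X$, then $J\to0$ as $r\to r_X$.
\item Where $P\leq0$, we have $\big(\arsinh(S/W)\big)'\geq2\sqrt{|P|}/\Delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Equation \eqref{eq:rad} gives
\begin{align}\label{eq:basic}
\Delta S'=|\Delta R'|^2-P|R|^2\,,\qquad\big(|\Delta R'|^2+P|R|^2\big)'=P'|R|^2\,.
\end{align}
Hence $H'=\beta S'$, and the formula for $J'$ follows. The inequalities in the first and third part follow from $|\Delta R'|^2+|P||R|^2\geq2\sqrt{|P|}\sqrt{S^2+W^2}$. By \eqref{eq:out},
\begin{align*}
H-W=\frac{|\Delta R'-i\sqrt PR|^2}{2\sqrt P}=O(\Delta^2)\,,\qquad S=O(\Delta)
\end{align*}
at $r_X$. There, the two terms of $P'=2KK'-\Delta'B$ have the same sign, so $\beta/\Delta$ has a non-zero limit. This proves the second part.
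\end{proof}

Thus $J$ is non-decreasing wherever $\beta$ is, that is, wherever $P^{-1/2}$ is a convex function of $\int\td r/\Delta$. To check this, let $T=\Delta B/K^2=GB/q^2$, so that $P=K^2(1-T)$. Differentiating $P^{-1/2}=|K|^{-1}(1-T)^{-1/2}$ twice, we obtain
\begin{align}\label{eq:beta}
2q^2\beta'=-2q\,\sgn(K)\,(1-T)^{-1/2}\,(rG)'+\frac{|K|}2\Big((1-T)^{-3/2}\,G\,T'\Big)'\,.
\end{align}
On the side of the event horizon, no condition on the parameters is needed.

\begin{lem}\label{lem:left}
Let $R\neq0$ be outgoing at $r_+$. Then $S\geq0$ on $(r_+,r_0]$, and $S>0$ on every interval $[r_0,r']$ on which $P\leq0$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:G}, the functions $rG$, $G$, $T$ and $T'$ are positive and non-decreasing on $(r_+,r_0)$, and $T$ runs from $0$ to $\infty$. So $P$ has exactly one zero $r_1$ there. On $(r_+,r_1)$ we have $\beta>0$, and $\beta'\geq0$ by \eqref{eq:beta}. Lemma~\ref{lem:J} gives $S\geq J\geq0$ on this interval. Beyond $r_1$, the claims follow from the third part of that lemma.
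\end{proof}

On the side of the cosmological horizon, the mass can create a potential well. Here we write $T=\Psi T_1$ with $T_1=\lambda ZB/q^2$, and introduce
\begin{align}
\xi=\frac Y{Y_c}\,,\qquad\delta=\frac{r_+}{r+r_+}+\frac{r_-}{r+r_-}\,,\qquad\eta=2-\delta\,,\qquad p=\frac\eta{1-\xi}\,,\qquad\nu=\frac AB\,.
\end{align}
On $(r_+,r_c)$, the functions $\xi$, $\delta$ and $\nu$ take values in $(0,1)$. The relevant condition is
\begin{align}\label{eq:H}
\nu\geq1-\frac p2\qquad\text{and}\qquad(6p-2)\,\nu\geq\Pi\equiv\frac32\delta p-(p-1)(p-2)\,.
\end{align}

\begin{lem}\label{lem:right}
Let $r_0\leq r'<r''\leq r_c$, and suppose that \eqref{eq:H} holds at each point of $(r',r'')$ at which $T_1\leq1$. Then $T'<0$ at each point of $(r',r'')$ at which $P\geq0$. Hence $\{P>0\}\cap(r',r'')$ is empty or an interval $(r_2,r'')$. On this interval, $\beta<0$ and $\beta'\geq0$.
\end{lem}

\begin{proof}
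We have $rZ'/Z=-p$ and
\begin{align*}
\frac{r^2Z''}{Z}=\frac1{1-\xi}\left(\eta^2+\frac{r^2}{(r+r_+)^2}+\frac{r^2}{(r+r_-)^2}\right)\geq\frac32\eta p\,.
\end{align*}
Together with $rB'=r^2B''=2(1-\nu)B$, this gives
\begin{align*}
\frac{r\,(ZB)'}{ZB}=2(1-\nu)-p\,,\qquad\frac{r^2\big(Z(ZB)'\big)'}{Z^2B}\geq p^2+\frac32\eta p-(6p-2)(1-\nu)=(6p-2)\nu-\Pi\,.
\end{align*}
So \eqref{eq:H} implies $T_1'\leq0$ and $(ZT_1')'\geq0$. If $P\geq0$, then $T_1\leq T\leq1$, and therefore $T'=\Psi'T_1+\Psi T_1'<0$. This proves the statement on $\{P>0\}$, and that $\beta<0$ there. On $(r_2,r'')$, all factors in
\begin{align*}
-GT'/\lambda=\Psi\,(-\Psi')\,Z\,T_1+\Psi^2\,(-ZT_1')
\end{align*}
are non-negative and non-increasing. The same holds for $(1-T)^{-3/2}$ and $rG$. Now \eqref{eq:beta} gives $\beta'\geq0$.
\end{proof}

\begin{prop}\label{prop:fail}
If $R\neq0$ is outgoing at both horizons, then \eqref{eq:H} fails at some point of $(r_0,r_c)$ at which $T_1\leq1$.
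\end{prop}

\begin{proof}
Otherwise, Lemma~\ref{lem:right} applies on $(r_0,r_c)$. Then Lemma~\ref{lem:J} gives $S\leq J\leq0$ on $(r_2,r_c)$, whereas $S(r_2)>0$ by Lemma~\ref{lem:left}.
\end{proof}

\subsection{The explicit conditions}

\begin{prop}\label{prop:MS}
Each of (A), (B) and (C) implies mode stability.
\end{prop}

\begin{proof}
All three conditions survive a decrease of $\mu$. By Lemma~\ref{lem:cont} and Proposition~\ref{prop:fail}, it is enough to verify \eqref{eq:H} where $T_1\leq1$. We use the three criteria of Lemma~\ref{lem:elem}.

Assume (A). The function $p$ increases with $r$. At $r=r_+$, and with $y=r_-/r_+$,
\begin{align*}
4(1-\xi)\leq\frac49+\frac8{9(5/4+y)}\leq\frac12+\frac1{1+y}=\eta\,.
\end{align*}
Hence $p\geq4$ everywhere, which is the first criterion.

For the other two cases, note that $\delta Y=sr+2r_+r_-\leq s\sqrt Y$, because $4r_+r_-\leq s^2$. By Lemma~\ref{lem:par}, this reads $\delta\leq2\varepsilon/z$ with $z=\sqrt\xi$ and $\varepsilon^2=\lambda s^3/8$. Maximizing $4\varepsilon z-z^4$ and $2\varepsilon z-2z^4$ over $z$, we get
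\begin{align}\label{eq:sup}
\xi(2\delta-\xi)\leq\tfrac34\lambda^{2/3}s^2\,,\qquad\xi(\delta-2\xi)\leq\tfrac14\lambda^{2/3}s^2\,.
\end{align}

Assume (B). Where $T_1\leq1$, we have $\nu\geq\lambda ZA/q^2$. With $Z=(1-\xi)/\xi$ and Lemma~\ref{lem:A},
\begin{align*}
\nu\geq\frac{\lambda r_+^4}{a^2}\,Z\geq\frac{\lambda^{2/3}s^2}3\,\frac{1-\xi}\xi\geq\frac49(2\delta-\xi)(1-\xi)\,.
\end{align*}
This is the second criterion.

Assume (C). Since $A\geq1$ and $r^2/Y\leq\eta^2/4$,
\begin{align*}
\frac{\eta^2\nu}{1-\nu}=\frac{\eta^2A}{\mu^2r^2}\geq\frac4{\mu^2Y}=\frac{2\lambda s}{\mu^2\xi}\geq\frac{3\lambda^{2/3}s^2}{5\xi}\,.
\end{align*}
By \eqref{eq:sup}, this implies the third criterion.
\end{proof}

For later use, we record that $\delta\leq s/\sqrt Y$ and $\xi=\lambda sY/2$ give $\xi\geq2\delta$ for $r^3\geq4/\lambda$. By the second criterion,
\begin{align}\label{eq:far}
\text{condition \eqref{eq:H} holds for all }r\geq(4/\lambda)^{1/3}\,.
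\end{align}

\section{The Unruh state and its Hadamard property}\label{sec:Unruh}

We now assume mode stability and prove the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:equiv}. Together with Proposition~\ref{prop:MS}, this gives Theorem~\ref{thm:explicit}.

\subsection{Well-definedness}

Let $\Sigma_\tau=D\cap\{t^*=\tau\}$. This is a compact spacelike surface with boundary on $\mH_+^-\cup\mH_c^-$.

\begin{lem}\label{lem:decay}
There is an $\alpha>0$ with the following property. For every $n$ there are $C$ and $N$ such that every smooth solution $\phi$ on $\tilde M$ satisfies
\begin{align*}
|\partial^n\phi|\leq Ce^{\alpha(t^*-\tau)}\max_{j\leq N}\sup_{\Sigma_\tau}|\partial^j\phi|\qquad\text{on }D\cap\{t^*\leq\tau\}\,.
\end{align*}
Here $\partial$ stands for $\partial_{t^*}$, $\partial_r$ and smooth vector fields on the sphere.
\end{lem}

\begin{proof}
Reflect $(t,\varphi)$. By mode stability, the sum in (F2) is empty for small $\alpha$. By the closed graph theorem and Sobolev embedding, $e^{\alpha t_*}$ times any derivative of the forward solution is then bounded by a $C^N$-norm of the source, for sources supported in a fixed compact set. Extend the Cauchy data of $\phi$ slightly beyond the horizons by a continuous extension operator. This does not change the solution for $r_+\leq r\leq r_c$, since future-directed causal curves cannot enter that set through the future horizons. A cutoff in $t_*$ turns the Cauchy problem into a forward problem, and the claim follows.
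\end{proof}

For $\phi=Ef$, these are the decay estimates on which \cite[Props.~IV.1--IV.4]{Klein} rest. The parameters enter those propositions in no other way, see also \cite[Prop.~3.2 and Rem.~3.3]{Klein2}. They state that \eqref{eq:w} is a bi-distribution and the two-point function of a quasi-free state, and that
\begin{align}
w(f,h)=\sum_X\big\langle E\bar f|_{\mH_X},Eh|_{\mH_X}\big\rangle_X\,,\qquad\|\phi\|_X^2=C_X\int_{\omega>0}2\omega\,|\hat\phi(\omega,\Omega)|^2\td\omega\td^2\Omega\,.
\end{align}
Here $C_X>0$, and $\hat\phi$ is the Fourier transform in $L_X$. For $\phi$ supported in $\mH_X^-$, with Fourier transform $\tilde\phi$ in $l_X$, one also has
\begin{align}\label{eq:thermal}
\|\phi\|_X^2=C_X\int n_X(\omega)\,|\tilde\phi(\omega,\Omega)|^2\td\omega\td^2\Omega\,,\qquad n_X(\omega)=\frac{\omega\,e^{\pi\omega/\kappa_X}}{\sinh(\pi\omega/\kappa_X)}\,.
\end{align}
Finally, the proof of \cite[Prop.~IV.1]{Klein} shows for $\phi$ supported in $\{L_X\leq L_0\}$ that
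\begin{align}\label{eq:norm}
\|\phi\|_X\leq C(L_0)\sup\,(1+|L_X|)^{\alpha/\kappa_X}\big(|\phi|+(1+|L_X|)|\partial_{L_X}\phi|\big)\,.
\end{align}
The flow of $\partial_t$ acts on $\mH_X$ by a dilation of $L_X$ and a rotation. Both leave \eqref{eq:w} unchanged, so the state is stationary.

\subsection{The Hadamard property}

In local coordinates, we write $f_k=fe^{ik\cdot x}$.

\begin{prop}\label{prop:Had}
Let $k_0$ be a future-directed null covector at $x_0\in M$, and let $X\in\{+,c\}$. If the geodesic $\gamma$ through $(x_0,k_0)$ is not of the first type in Lemma~\ref{lem:geod}, assume that $x_0\in\rI$. Then there is a real $f\in C_0^\infty(M)$ with $f(x_0)\neq0$ such that $\|Ef_k|_{\mH_X}\|_X$ decreases rapidly for $k$ in a conic neighbourhood of $k_0$.
\end{prop}

\begin{proof}
Suppose first that $\gamma$ crosses $\mH_+\cup\mH_c$. Choose $\tau$ such that $\gamma$ misses $D\cap\{t^*\leq\tau\}$. Choose $\zeta\in C_0^\infty(\mH_X)$ with support outside this set and with $\zeta=1$ near $\gamma\cap\mH_X$, which may be empty. Recall that $\WF'(E)$ consists of the pairs of null covectors on a common bicharacteristic. So, given a compact set disjoint from $\gamma$, all derivatives of $Ef_k$ decrease rapidly on it, provided that $\supp f$ and the cone around $k_0$ are small enough.

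We have $Ef_k|_{\mH_X}=0$ for $L_X$ larger than some $L_0$. We apply the previous remark to $\Sigma_\tau$, and to the compact part of $\supp(1-\zeta)$ between $\Sigma_\tau$ and $\{L_X=L_0\}$. By Lemma~\ref{lem:decay} and \eqref{eq:norm}, $\|(1-\zeta)Ef_k\|_X$ decreases rapidly.

The wavefront set of the kernel of $h\mapsto\zeta E(fh)|_{\mH_X}$ consists of points $(y,-k'|_{T\mH_X};x,k)$ with $(y,k')$ and $(x,k)$ on a common bicharacteristic. In particular $k\neq0$. If $k$ is future-directed, then $k'(\partial_{L_X})>0$ by transversality. Hence the Fourier transform of $\zeta Ef_k$ in $L_X$ decreases rapidly in $(\omega,k)$ for $\omega\geq0$ and $k$ in our cone, uniformly on $\bS^2$. So $\|\zeta Ef_k\|_X$ decreases rapidly as well.

In the remaining case, we use the thermal form \eqref{eq:thermal}, following the idea of \cite{SV,DMP}. Take coordinates near $x_0\in\rI$ with $\partial_{x^0}=\partial_{t_X}$. By Lemma~\ref{lem:geod}, $k^0\equiv k(\partial_{t_X})\geq|k|/C$ in a cone around $k_0$. Let $f(x)=\int\psi(b)h(x^0-b,\vec x)\td b$, with non-negative bump functions $\psi$ at $0$ and $h$ at $x_0$. Since $\partial_{t_X}$ is a Killing field and equals $\partial_{l_X}$ on $\mH_X^-$,
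\begin{align*}
\widetilde{Ef_k}(\omega,\Omega)=\hat\psi(\omega+k^0)\,\widetilde{Eh_k}(\omega,\Omega)\,,\qquad\hat\psi(\omega)=\int e^{i\omega b}\psi(b)\td b\,.
\end{align*}
The function $\hat\psi$ decreases rapidly, and $n_X$ decays exponentially as $\omega\to-\infty$. Treating $\omega\geq-k^0/2$ and $\omega<-k^0/2$ separately, we find $n_X(\omega)|\hat\psi(\omega+k^0)|^2\leq C_N(1+|k|)^{-N}(1+|\omega|)$ for all $N$. By Lemma~\ref{lem:decay}, the $H^1$-norm of $Eh_k$ on $\bR_{l_X}\times\bS^2$ grows at most polynomially in $k$. This proves the claim.
\end{proof}

By the Cauchy-Schwarz inequality and the propagation of singularities, Proposition~\ref{prop:Had} shows that $(x,k;x,k)\in\WF'(w)$ only if $k$ is null and future-directed. For the two-point function of a quasi-free state, this implies the Hadamard property \cite[Lemma~V.1]{Klein}, see also \cite[Prop.~6.1]{SVW}.

\section{Mode stability is necessary}\label{sec:nogo}

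The implication (ii)$\Rightarrow$(iii) is trivial, so the next proposition completes the proof of Theorem~\ref{thm:equiv}. It is well known that growing modes obstruct stationary states, see \cite{FPD} for a recent example. The main point is that a real mode does so as well.

\begin{prop}\label{prop:nogo}
If there is a mode with $\Im\sigma\geq0$, then $\mA$ has no stationary state.
\end{prop}

\begin{proof}
Assume that there is such a state. Let $\Omega_0$ be its GNS vector and $U_\tau$ the unitary group implementing the flow. Write $f^\tau(t,\cdot)=f(t-\tau,\cdot)$. Then $F(\tau)=E(f^\tau,h)$ satisfies
\begin{align*}
iF(\tau)=\langle U_\tau\Phi(\bar f)\Omega_0,\Phi(h)\Omega_0\rangle-\langle\Phi(\bar h)\Omega_0,U_\tau\Phi(f)\Omega_0\rangle\,.
\end{align*}
Hence $F$ is bounded. A unitary operator and its inverse have the same fixed vectors. So for real $\sigma$ and $\tau_0>0$, von Neumann's mean ergodic theorem gives
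\begin{align}\label{eq:ergodic}
\lim_{n\to\infty}\frac1n\sum_{j=1}^ne^{i\sigma j\tau_0}F(j\tau_0)=\lim_{n\to\infty}\frac1n\sum_{j=1}^ne^{-i\sigma j\tau_0}F(-j\tau_0)\,.
\end{align}

Let $\phi$ be the mode. Let $\vartheta(t_*)$ be smooth, zero for $t_*\leq0$ and one for $t_*\geq1$, and let $\zeta(r)$ be a cutoff equal to one near $[r_+,r_c]$. Set $h=\zeta\mK(\vartheta\phi)\in C_0^\infty(M)$. On $\rI$ we have $E^+h=\vartheta\phi$, and $E^-h=0$ for $t_*>1$. Thus, for $f\in C_0^\infty(\rI)$ and large $\tau$,
\begin{align*}
F(\tau)=e^{-i\sigma\tau}\int f\phi\td vol_g\,.
\end{align*}
As $F$ is bounded for every $f$, $\sigma$ must be real. We may then take $\phi$ to be separated as in section~\ref{sec:modes}.

Towards the past, $Eh$ has the reflected expansion (F2), with terms $(t^*)^ne^{i\sigma_jt^*}u_{jn}$ that are smooth on $D$. Since $F$ is bounded as $\tau\to-\infty$ for every $f\in C_0^\infty(\rI)$, the growing terms vanish on $\rI$. The non-decaying terms that remain have $n=0$ and real $\sigma_j$. Choose $\tau_0$ such that $(\sigma+\sigma_j)\tau_0\notin2\pi\mathbb Z$ unless $\sigma_j=-\sigma$. Then \eqref{eq:ergodic} says that $\phi$ agrees on $\rI$ with the term that has $\sigma_j=-\sigma$, or vanishes if there is no such term.

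Hence $\phi$ is also smooth at the past horizons. This means $\Delta R'=-iKR+O(\Delta)$ at $r_c$. It contradicts \eqref{eq:out}, because $K(r_c)\neq0$ and $|R|(r_c)\neq0$.
\end{proof}

\section{The critical rotation for a small cosmological constant}\label{sec:small}

In this section, we prove Theorem~\ref{thm:threshold}. Once $a$ is much larger than $\lambda^{1/6}$, the function $P$ can have a well between two barriers. A real mode then requires the same flux to pass through both. The inner barrier suppresses the flux by a power of $\lambda$, and the outer one at best by an exponential in $a^3/\sqrt\lambda$. This is the origin of the logarithm.

We write $\ell=|\log\lambda|$ and take $\lambda$ sufficiently small. The letter $C$ denotes constants that are independent of $a$, $\lambda$, $\mu$ and the mode. Under \eqref{eq:super}, and with $P_4=q^2+\lambda A-(1-\lambda a^2)\mu^2$,
\begin{align}\label{eq:P}
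P=\lambda\mu^2r^6+P_4r^4+2\mu^2r^3-\big(2q^2r_0^2+(1-\lambda a^2)A+a^2\mu^2\big)r^2+2Ar-(a^2A-q^2r_0^4)\,.
\end{align}
We will also use that $\Delta\leq r^2$ on $(r_+,r_c)$, and that $\Delta\geq r^2/4$ for $3\leq r\leq\lambda^{-2/5}$.

\subsection{Below the critical rotation}

By Lemma~\ref{lem:cont} and Theorem~\ref{thm:equiv}, the first part of Theorem~\ref{thm:threshold} follows from the next proposition.

\begin{prop}
There is a $c_1\in(0,1]$ such that for small $\lambda$ and $a\leq c_1a_\lambda$, no mass $\mu>0$ admits a mode of real frequency.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:explicit}, we may assume $a\geq\lambda^{1/6}$. Then $\log(1/a)=\ell/6+O(\log\ell)$, and $r_+>3/2$. Suppose that $R\neq0$ is outgoing at both horizons.

We first locate the points $r_b\in(r_0,r_c)$ at which $T_1\leq1$ and \eqref{eq:H} fails. By Proposition~\ref{prop:fail} there is at least one. At any such point, Lemma~\ref{lem:elem} gives $\lambda ZA/q^2\leq\nu<\delta(1-\xi)$, that is, $A/q^2<s\delta Y/2$. With Lemma~\ref{lem:A} and \eqref{eq:far},
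\begin{align}\label{eq:rb}
\frac{r_0^4}{a^2}\leq\frac A{q^2}\leq Cr_b\leq C\lambda^{-1/3}\,.
\end{align}
Hence $r_0\leq C\ell^{1/6}$ and $\lambda^{1/6}/C\leq q\leq a\sqrt A$. Moreover, all these points lie beyond $2r_a$, where $r_a=1/(C_*a^2)$ with a suitable constant $C_*$. By \eqref{eq:coeff}, $\lambda r^2Z\geq1-C/r_b\geq1-Ca^2$ at $r_b$. So $T_1(r_b)\leq1$ also implies $\mu^2\leq q^2(1+Ca^2)$. For $1\leq r\leq\lambda^{-2/5}$, it follows that the last three terms in \eqref{eq:P} are $O(Ar^2)$, and that
\begin{align}\label{eq:P4}
\lambda\mu^2r^2+P_4\geq q^2(\lambda r^2-Ca^2)\,.
\end{align}

Next, we bound $R$ far out. Let $r_e=\Gamma a/\sqrt\lambda\geq\Gamma\lambda^{-1/3}$. If the constant $\Gamma$ is large, then \eqref{eq:P}--\eqref{eq:P4} give $P\geq\lambda q^2r^6/2\geq\Gamma^4r^2/C$ and $|rP'|\leq CP$ at $r_e$. We fix $\Gamma$ so large that $P\geq r^2$ and $|\beta|\leq1/2$ at $r_e$. By \eqref{eq:far} and Lemmas \ref{lem:right} and \ref{lem:J}, $J(r_e)\leq0$. Therefore $H-W\leq|\beta||S|\leq H/2$, and $H(r_e)\leq2W$.

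We carry this bound across $[r_a,r_e]$, noting that $r_e/r_a\leq C\ell$. Let $k=\max(\sqrt{|P|},r)$ and $\mE=k^{-1}|\Delta R'|^2+k|R|^2$. Then $2|S|\leq\mE$, $\mE(r_e)\leq4W$ and
\begin{align}\label{eq:gron}
\frac{|\mE'|}{\mE}\leq\frac{|k'|}k+\frac{|k^2-P|}{k\Delta}\,.
\end{align}
On this interval, $P/r^4=P_4+O(A/r_a^2)$. So $k^2/r^4$ varies by at most $CA/r_a^2$, and it is at least $r_e^{-2}$. This gives $\max k/\min k\leq(A\ell)^C$. Since $P$ is a polynomial of degree six, $k$ has a bounded number of monotonicity intervals. The first term in \eqref{eq:gron} thus has integral at most $C\log(A\ell)$.

The second term vanishes where $P\geq r^2$. Elsewhere it is at most $2k/\Delta\leq C(qa+\sqrt A/r)$, because $-P\leq C(q^2a^2r^4+Ar^2)$. Using $qar_e\leq C\sqrt A\,a^3/\sqrt\lambda$, we arrive at
\begin{align*}
\mE(r_a)\leq W\Xi\,,\qquad\log\Xi=C\sqrt A\,(c_1^3\ell+\log\ell)\,.
\end{align*}

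Now we apply Lemma~\ref{lem:right} on $(r_0,2r_a)$. If $P(r_a)\leq0$, set $r_2=r_a$, so that $S(r_2)\leq W\Xi$. Otherwise, let $r_2<r_a$ be the zero of $P$ given by that lemma. Then $S(r_2)\leq J(r_a)$. At $r_a$, the inequality $T'<0$ gives $\sqrt P|\beta|=\Delta P'/(4P)\geq\Delta K'/(2K)\geq r/4$. Hence
\begin{align*}
J(r_a)\leq\left(1+\frac{2k(r_a)}{r_a}\right)\mE(r_a)\leq C(1+qr_a)W\Xi\,.
\end{align*}
In both cases, $P\leq0$ on $[r_0,r_2]$ and
\begin{align}\label{eq:upper}
S(r_2)\leq C\sqrt A\,a^{-1}\,W\Xi\,.
\end{align}

Finally, we bound $S(r_2)$ from below. For $2r_0\leq r\leq r_0/(2a)$, Lemma~\ref{lem:A} gives $K^2\leq Ar^2/(4r_0^2)\leq A\Delta/2$, so that $P\leq-A\Delta/2$. As $r_0/(2a)<r_a$, this interval lies in $[r_0,r_2]$. By Lemma~\ref{lem:left} and the third part of Lemma~\ref{lem:J},
\begin{align*}
S(r_2)\geq W\sinh\left(\sqrt{2A}\,\log\frac1{4a}\right).
\end{align*}
We compare this with \eqref{eq:upper}, take logarithms, and divide by $\sqrt A\geq1$. The result is $(\sqrt2-1)\ell/6\leq C(c_1^3\ell+\log\ell)$, which is false if $c_1$ and $\lambda$ are small.
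\end{proof}

\subsection{Above the critical rotation}

By Proposition~\ref{prop:nogo}, it remains to find a real mode. We look for it near the hydrogen-like bound state familiar from Kerr \cite{Detweiler}.

\begin{prop}
There is a $c_2$ such that for small $\lambda$ and every subextremal $a\geq c_2a_\lambda$, there is a mode of real frequency for some $0<\mu\leq c_2a_\lambda$.
\end{prop}

\begin{proof}
Take $m=1$ and the lowest angular eigenvalue $A$. We parametrize the mass and the frequency by
\begin{align*}
\mu=(\lambda/\gamma)^{1/6}\,,\qquad q^2=(1-\lambda a^2)\mu^2-b\mu^4\,,\qquad(b,\gamma)\in[b_-,b_+]\times[\gamma_2,\gamma_1]\,,\qquad\gamma_2=(\Gamma\ell)^{-2}\,.
\end{align*}
The constants $1/6<b_-<1/4<b_+<1/3$, a large $\Gamma$ and a small $\gamma_1$ are fixed below. With $c_2=100\,\Gamma^{1/3}$, we have $\lambda^{1/6}\leq\mu\leq c_2a_\lambda/100\leq a/100$. Hence \eqref{eq:super} holds with $9<r_0\leq C\mu^{-1/2}$. Uniformly as $\lambda\to0$, we have $\mu\to0$ and $A\to2$.

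Let $R_+$ and $R_c$ be non-zero solutions that are outgoing at $r_+$ and $r_c$, respectively. They have positive flux, and hence no zeros. Set $x=\mu^2r$, and let $z_X=\partial_xR_X/R_X$ at $x=1/2$. These numbers depend continuously on $(b,\gamma)$, and
\begin{align}\label{eq:Imz}
\Im z_X=\frac{W_X}{\mu^2\Delta|R_X|^2}\Big|_{x=1/2}>0\,.
\end{align}
We have to solve $z_+=z_c$.

By \eqref{eq:P} and Lemma~\ref{lem:A}, $P/r^2\leq\gamma x^4-(b+o(1))x^2+2x-\frac32$ for $r\geq r_0$. So $P<0$ from $r_0$ up to $x=1/2$, and $|R_+|$ is non-decreasing up to $x=1/2$ by Lemma~\ref{lem:left}. Also,
\begin{align}\label{eq:outer}
P\leq-r^2x^2/16\qquad\text{for }30\leq x\leq x_3\equiv(30\gamma)^{-1/2}\,.
\end{align}
If $\gamma_1$ is small, the point $x_3$ lies in the range \eqref{eq:far}. Lemmas \ref{lem:right} and \ref{lem:J} then show that $J\leq0$ for $R_c$ beyond the last zero of $P$, and that $|R_c|$ is non-increasing for $x\geq30$.

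Consider a sequence of parameters with $\lambda\to0$ along which $(b,\gamma)$ converges. Normalize $R_X$ by $|R_X|^2+|\partial_xR_X|^2=1$ at $x=1/2$. A subsequence then converges locally in $C^1$ to a non-zero solution of
\begin{align}\label{eq:limit}
\partial_x(x^2\partial_xR)+VR=0\,,\qquad V=\gamma x^4-bx^2+2x-2\,,\qquad0<x<\infty\,.
\end{align}
The limit of $R_+$ is bounded near zero. It is therefore a multiple of the real solution $R_0\sim x$, which is positive on $(0,1/2]$. In particular, $\Im z_+\to0$. If $\gamma\to0$, the limit of $R_c$ is bounded at infinity, so it is a multiple of the real, exponentially decaying solution $R_\infty$.

For $\gamma=0$ and $b=1/4$, both $R_0$ and $R_\infty$ are multiples of $xe^{-x/2}$. At this point, the $b$-derivative of $\partial_xR_0/R_0-\partial_xR_\infty/R_\infty$ at $x=1/2$ equals $4R_0(1/2)^{-2}\int_0^\infty x^2R_0^2\td x>0$. We fix $b_\pm$ close to $1/4$. By the above compactness argument,
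\begin{align}\label{eq:Re}
\pm\Re(z_+-z_c)>0\qquad\text{for }b=b_\pm\,,
\end{align}
if $\gamma_1$ and $\lambda$ are small enough. We fix such a $\gamma_1$.

Let $\gamma=\gamma_1$. At a fixed large $x$, $\beta$ converges to $\frac12x^2\partial_x(x^2V)^{-1/2}$, which is $O(x^{-2})$. So we can fix $x_4>x_3$ such that $V>0$ and $|\beta|\leq1/2$ there. As in the previous proof, $J\leq0$ gives $H\leq2W_c$ at $x_4$, that is, $|R_c|^2+|\partial_xR_c|^2\leq C\mu^2W_c$. The equation carries this bound to $x=1/2$. By \eqref{eq:Imz}, $\Im z_c\geq1/C$. Hence, for small $\lambda$,
\begin{align}\label{eq:Im1}
\Im(z_+-z_c)<0\qquad\text{for }\gamma=\gamma_1\,.
\end{align}

Let $\gamma=\gamma_2$. Then $z_c$ stays bounded, so for $R_c$ we have $|S|\leq C\mu^{-2}|R_c(x=1/2)|^2$ at $x=30$. On the other hand, \eqref{eq:outer} and the third part of Lemma~\ref{lem:J} give $|S|\geq W_c\sinh((x_3-30)/2)$ at the same point. Thus $\Im z_c\leq Ce^{-x_3/2}\leq\lambda^{\Gamma/12}$.

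We claim that $\Im z_+\geq\lambda^{C_0}$ for small $\lambda$, with $C_0$ independent of $\Gamma$. Normalize $|R_+|(r_+)=1$, so that $W_+=|K(r_+)|$ lies between $a/2\geq\lambda^{1/6}$ and $C$. On $(r_+,4]$, we have $\Delta'>0$, $\Delta\geq(r-r_+)^2/2$, $B\leq3$ and $-C\leq P'<0$. By \eqref{eq:basic}, $|\Delta R_+'|^2+P|R_+|^2\leq2W_+^2$ there. For $r\leq r_++\lambda$, we have $P\geq W_+^2/2$, and so $|R_+|\leq2$. For $r_++\lambda\leq r\leq4$, the same inequality gives
\begin{align*}
|R_+'|\leq C(r-r_+)^{-2}+\sqrt6\,(r-r_+)^{-1}|R_+|\,.
\end{align*}
From $r=4$ up to $x=1/2$, we have $|P|\leq Cr^2$, so the vector $(R_+,\Delta R_+'/r)$ solves a linear system with coefficients bounded by $C/r$. Gr\"onwall's inequality on these two intervals bounds $|R_+(x=1/2)|$ by a fixed power of $1/\lambda$. The claim now follows from \eqref{eq:Imz}. With $\Gamma>12C_0$, we obtain
\begin{align}\label{eq:Im2}
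\Im(z_+-z_c)>0\qquad\text{for }\gamma=\gamma_2\,.
\end{align}
By \eqref{eq:Re}--\eqref{eq:Im2} and the Poincar\'e-Miranda theorem, $z_+-z_c$ has a zero in the rectangle.
\end{proof}

\section{Summary}\label{sec:sum}

We have shown that a massive scalar field on a subextremal Kerr-de Sitter spacetime either has a Hadamard Unruh state or has no stationary state, and that mode stability decides between the two. The first alternative holds under each of the explicit conditions (A), (B) and (C). In particular, the smallness of the rotation in \cite{Klein} can be replaced by an explicit bound that does not depend on the mass of the field, and the smallness of the cosmological constant can be dropped.

Some restriction has to remain. For small $\lambda$, the second alternative occurs for some mass once $a$ exceeds a multiple of $\lambda^{1/6}|\log\lambda|^{1/3}$, and it does not occur below a smaller multiple. We have not determined the constant in this law. Neither do we claim that (A)--(C) describe the exact boundary of the stable region at fixed $\lambda$. By Theorem~\ref{thm:equiv}, both are now questions about the classical field alone.

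\appendix

\section{An elementary lemma}

\begin{lem}\label{lem:elem}
Let $0\leq\delta\leq1$, $0\leq\xi<1$ and $0<\nu<1$. Set $\eta=2-\delta$ and $p=\eta/(1-\xi)$. Each of the following implies \eqref{eq:H}:
\begin{enumerate}
\item $p\geq4$;
\item $\nu\geq\frac49(2\delta-\xi)(1-\xi)$;
\item $\eta^2\nu/(1-\nu)\geq\max\{\frac45(2\delta-\xi),\,2(\delta-2\xi)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The first criterion follows from $\Pi\leq-(p-4)(p-\frac12)$.

For the other two, we compute
\begin{align}\label{eq:Pi}
(1-\xi)^2\,\Pi=4\delta-2\xi-\tfrac52\delta^2+\tfrac32\delta^2\xi-2\xi^2\leq\tfrac15(2\delta-\xi)(10-6\xi)\,.
\end{align}
The inequality holds because the difference of its two sides is at least $\delta^2-\frac{12}5\delta\xi+\frac{16}5\xi^2\geq0$. We also have $(1-\xi)^2(6p-2-\Pi)=\eta^2(10-6\xi)/4$. Hence the two inequalities in \eqref{eq:H} are equivalent to
\begin{align*}
\frac{\eta^2\nu}{1-\nu}\geq\eta(\delta-2\xi)\,,\qquad\frac{\eta^2\nu}{1-\nu}\geq\frac{4(1-\xi)^2\,\Pi}{10-6\xi}\,.
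\end{align*}
With \eqref{eq:Pi} and $\eta\leq2$, this proves the third criterion.

We turn to the second criterion. The number $1-p/2=(\delta/2-\xi)/(1-\xi)$ is positive only if $\xi<\delta/2$. In that case, it is at most $\frac\delta2(1-\xi)\leq\frac49(2\delta-\xi)(1-\xi)$. It remains to prove $\Pi\leq\frac49(6p-2)(2\delta-\xi)(1-\xi)$ when $\Pi\geq0$. After inserting $\xi=1-\eta/p$ and multiplying by $p^2$, this reads
\begin{align*}
N(\delta)\equiv\tfrac49(6p-2)(2-\delta)\big((2p-1)\delta+2-p\big)-p^2\,\Pi\geq0\,.
\end{align*}
Fix $p\geq1$. Then $N$ is concave in $\delta$. The values $\delta\leq1$ with $\xi\geq0$ and $\Pi\geq0$ form an interval $[\delta_0,1]\subset[0,1]$, and at $\delta_0$ either $\Pi=0$ or $\xi=0$. So it suffices to check three cases.

If $\Pi=0$, then $2\delta\geq\xi$ by \eqref{eq:Pi}, and so $N\geq0$. If $\xi=0$, then $\Pi=4\delta-\frac52\delta^2\leq\frac89\delta(10-6\delta)$, as required. Finally,
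\begin{align*}
N(1)=p^2\left(p^2-\tfrac92p+\tfrac{14}3\right)+\tfrac89(2p-1)\,.
\end{align*}
The bracket is positive for $p\geq3$, and it is always larger than $-2/5$. For $1\leq p\leq3$, we have $\frac89(2p-1)\geq\frac25p^2$, as one checks at the two endpoints. Hence $N(1)\geq0$.
\end{proof}

\end{document}
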